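\documentclass[10pt,reqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\intO}{\int_\Omega}
\newcommand{\intG}{\int_\Gamma}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\dt}{\partial_t}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
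\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ang}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\begin{document}

\title{\bfseries\Large A short proof of well-posedness and separation\\
for a bulk-surface convective Cahn--Hilliard system\\ with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Knopf and Stange proved that a bulk-surface convective Cahn--Hilliard system with singular potentials has global weak solutions for all values $K,L\in[0,\infty]$ of its coupling parameters. We give a self-contained proof of this theorem with a single passage to the limit. Each step of a time discretization is a strongly monotone equation, and two stationary estimates control the chemical potentials and the singular terms. The construction needs no existence result for regular potentials, no limit in $K$ or $L$, no regularity theory for the coupled elliptic system, and no bound on the normal derivative of the phase-field. The same two estimates then yield strong solutions and the strict separation properties.
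\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Om\subset\R^d$, $d\in\{2,3\}$, be a bounded domain with boundary $\Ga$, and put $Q=\Om\times(0,T)$ and $\Sigma=\Ga\times(0,T)$. The subject of this paper is the system
\begin{subequations}\label{CH}
\begin{align}
&\dt\phi+\Div(\phi\bv)=\Div(m_\Om(\phi)\nabla\mu)&&\text{in }Q,\\
&\mu=-\Delta\phi+F'(\phi)&&\text{in }Q,\\
&\dt\psi+\Div_\Ga(\psi\bw)=\Div_\Ga(m_\Ga(\psi)\nabla_\Ga\theta)-\beta m_\Om(\phi)\dn\mu&&\text{on }\Sigma,\\
&\theta=-\Delta_\Ga\psi+G'(\psi)+\alpha\dn\phi&&\text{on }\Sigma,\\
&K\dn\phi=\alpha\psi-\phi,\qquad Lm_\Om(\phi)\dn\mu=\beta\theta-\mu&&\text{on }\Sigma,\label{CH:bc}\\
&(\phi,\psi)|_{t=0}=(\phi_0,\psi_0)&&\text{in }\Om\times\Ga.
\end{align}
\end{subequations}
It describes phase separation in a mixture carried by given velocities $\bv$ and $\bw$. The unknowns are the bulk and surface phase-fields $\phi,\psi$ and the chemical potentials $\mu,\theta$. The parameters $K,L\in[0,\infty]$ select Dirichlet, Robin or Neumann coupling. For $K=\infty$ or $L=\infty$, the respective condition in \eqref{CH:bc} means that the normal derivative vanishes. The potentials $F$ and $G$ may be, for instance, of logarithmic, double-obstacle or polynomial type. As in \cite[Section~3]{KS}, the interface parameters are normalized to one.

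Two features make the analysis difficult. First, if $K=0$ or $L=0$, the phase-fields and the chemical potentials in general obey different trace constraints, so they cannot be used as test functions in the same equations. Second, for $K=0$ the pair $(F'(\phi),G'(\psi))$ violates the constraint on the phase-fields. Testing with it produces a boundary term containing $\dn\phi$, which the energy does not control.

\paragraph{State of the art and related literature.}
For regular potentials, Knopf and Stange \cite{KSreg} solved \eqref{CH} by a Galerkin method for $K,L\in(0,\infty)$ and reached the other cases by limits in $K$ and $L$. Starting from that result, they treated singular potentials in \cite{KS} by a further limit in a Yosida approximation. For $K=0$, their estimates for the mean of the chemical potentials, the singular terms and $\dn\phi$ depend on each other. They are closed by the $H^2$ theory of Knopf and Liu \cite{KL} and an absorption argument. The paper \cite{KS} also establishes uniqueness, strong solutions and separation.

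For logarithmic type potentials on $C^2$ domains, Giorgini, Knopf and Stange \cite{GKS} weakened the assumptions on the velocities and characterized the subdifferential of the convex part of the energy. Stange \cite{St} combined this characterization with a time discretization for a related Navier--Stokes--Cahn--Hilliard model. There, $K=0$ is reached by an additional limit. For the system without convection, time discretizations were used by Garcke and Knopf \cite{GK} and by Colli, Fukao and Wu \cite{CFW}. The scheme in \cite{CFW}, which also contains Yosida and viscous regularizations, is the closest one to ours. See also \cite{LW} for $K=0$ and varying $L$.

\paragraph{Goals and novelties of this paper.}
The main goal is a simpler proof of the existence theorem \cite[Theorem~3.4]{KS}. No result of \cite{KS,KSreg,KL,GKS} is used.
\begin{enumerate}[label=\textbf{(\Roman*)}]
\item \emph{Independent stationary estimates.} The singular terms are bounded by two test functions that satisfy the trace constraint (Proposition~\ref{P:pot}). The first bounds the bulk term. For the second, we subtract from $\phi$ the solution of a linear Poisson problem, after which the coupling term has a favorable sign. The mean of the chemical potentials is bounded separately, by convexity (Lemma~\ref{L:mean}). Neither argument involves $\dn\phi$.
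\item \emph{One approximation for all $K$ and $L$.} The time step also serves as the Yosida parameter. A small term in the mass balance makes each step strongly monotone on the product of the two energy spaces, so the two trace constraints do not interfere.
\item \emph{Strong solutions and separation.} Proposition~\ref{P:pot} holds for all exponents $2\le p\le\infty$ with one constant. It therefore replaces the successive $L^p$ estimates of \cite[Sections~6 and~7]{KS}, and we obtain short proofs of the other main results of that paper. Remark~\ref{R:const} describes a difference concerning one constant.
\end{enumerate}
Several ingredients are borrowed. The domination condition, and testing both equations with the bulk nonlinearity, go back to Calatroni and Colli \cite{CC}; see also \cite{CGS}. Testing with truncated powers of a monotone nonlinearity is classical \cite{BS}, and so is convex splitting \cite{ES}. Lemma~\ref{L:mean} adapts the comparison with constants from \cite{KNP,MZ} to the trace constraint. The dual-norm estimates and difference quotients in Sections~\ref{S:uni} and~\ref{S:strong} follow the usual pattern, as in \cite{KS}. For separation, we use the growth of $L^p$ norms in $p$, as in \cite{GGG,KS}, and combine it with a modulus of continuity in the manner of \cite{HK}.

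\paragraph{Structure of this paper.}
Section~\ref{S:pre} fixes the setting and Section~\ref{S:main} states the results. The existence proof is in Section~\ref{S:ex}. Sections~\ref{S:uni}, \ref{S:strong} and~\ref{S:sep} treat uniqueness, strong solutions and separation. The appendix proves a linear regularity result, which is needed only after a solution has been constructed.

\section{Notation, assumptions and preliminaries}\label{S:pre}

\subsection{Notation}

\begin{enumerate}[label=\textbf{(N\arabic*)}]
\item We write $u=(\phi,\psi)$, $z=(\mu,\theta)$ and $\Xi=(\xi,\xi_\Ga)$. Other pairs have components $\eta=(\eta_\Om,\eta_\Ga)$. The space $\cL^p=L^p(\Om)\times L^p(\Ga)$ carries the norm $\norm{\cdot}_p$ of $L^p$ on the disjoint union of $\Om$ and $\Ga$, and $(\cdot,\cdot)$ is the inner product of $\cL^2$. Further, $\cW^{k,p}=W^{k,p}(\Om)\times W^{k,p}(\Ga)$ and $\cH^k=\cW^{k,2}$.

\item We set $V=\{u\in\cH^1:\phi=\alpha\psi\text{ on }\Ga\}$ if $K=0$, and $V=\cH^1$ otherwise. The space $W$ is defined in the same way with $(L,\beta)$ in place of $(K,\alpha)$. Both are dense and compactly embedded in $\cL^2$, and we regard $\cL^2$ as a subspace of $W'$.

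\item With $\sigma(r)=1/r$ for $0<r<\infty$ and $\sigma(0)=\sigma(\infty)=0$, we define
\begin{align*}
a(u,\eta)&=\intO\nabla\phi\cdot\nabla\eta_\Om+\intG\nabla_\Ga\psi\cdot\nabla_\Ga\eta_\Ga+\sigma(K)\intG(\alpha\psi-\phi)(\alpha\eta_\Ga-\eta_\Om),\\
b(u;z,\zeta)&=\intO m_\Om(\phi)\nabla\mu\cdot\nabla\zeta_\Om+\intG m_\Ga(\psi)\nabla_\Ga\theta\cdot\nabla_\Ga\zeta_\Ga+\sigma(L)\intG(\beta\theta-\mu)(\beta\zeta_\Ga-\zeta_\Om),\\
c(t;u,\zeta)&=\intO\phi\,\bv(t)\cdot\nabla\zeta_\Om+\intG\psi\,\bw(t)\cdot\nabla_\Ga\zeta_\Ga.
\end{align*}
We put $|u|_K^2=a(u,u)$ and let $|z|_L^2$ be $b(u;z,z)$ with both mobilities replaced by $1$. The norm $\norm{u}_V^2=|u|_K^2+\norm u_2^2$ is equivalent to the $\cH^1$ norm.

\item The energy and its convex part are
\[
E(u)=J(u)+\intO F_2(\phi)+\intG G_2(\psi),\qquad J(u)=\tfrac12|u|_K^2+\intO F_1(\phi)+\intG G_1(\psi),
\]
with $F_i,G_i$ as below. We abbreviate $\pi(u)=(F_2'(\phi),G_2'(\psi))$.

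\item Let $N\subset W$ be the space of constant pairs $\R(\beta,1)$ if $L<\infty$, and $N=\R^2$ if $L=\infty$. The $\cL^2$-orthogonal projection onto $N$ is denoted by $P$. Thus
\[
Pu=\frac{\beta\intO\phi+\intG\psi}{\beta^2|\Om|+|\Ga|}\,(\beta,1)\ \text{ if }L<\infty,\qquad Pu=\Big(\frac1{|\Om|}\intO\phi,\ \frac1{|\Ga|}\intG\psi\Big)\ \text{ if }L=\infty.
\]
\end{enumerate}

\subsection{Assumptions}

The following three conditions are in force throughout.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item $\Om$ is a bounded Lipschitz domain, $T>0$, $K,L\in[0,\infty]$ and $\alpha,\beta\in\R$. If $L=\infty$ or $\beta=0$, then $\Ga$ is connected.
\item $m_\Om,m_\Ga\in C(\R)$ are bounded above and below by positive constants.
\item $\bv\in L^2(0,T;\mathbf L^3(\Om))$, and $\bw\in L^2(0,T;\mathbf L^{2+\omega}(\Ga))$ is tangential, where $\omega>0$. We set $\ell(t)=\norm{\bv(t)}_{\mathbf L^3(\Om)}+\norm{\bw(t)}_{\mathbf L^{2+\omega}(\Ga)}$.
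\end{enumerate}
For $F=F_1+F_2$ and $G=G_1+G_2$ we use the hypotheses of \cite{KS}, with the same numbering. Conditions (S1) and (S2) are always assumed.
\begin{enumerate}[label=\textbf{(S\arabic*)}]
\item $F_1,G_1:\R\to[0,\infty]$ are convex, lower semicontinuous and vanish at $0$. Moreover, $F_1(r)/r^2\to\infty$ and $G_1(r)/r^2\to\infty$ as $|r|\to\infty$. Their subdifferentials are $f_1,g_1$, with domains $D(f_1),D(g_1)$ and minimal sections $f_1^\circ,g_1^\circ$.
\item $F_2,G_2\in C^1(\R)$, and $F_2',G_2'$ are Lipschitz with a constant $\lambda>0$.
\item $\alpha D(g_1)\subset D(f_1)$ and $|f_1^\circ(\alpha r)|\le\kappa_1|g_1^\circ(r)|+\kappa_2$ on $D(g_1)$, with $\kappa_1,\kappa_2>0$.
\item $|\alpha|\le1$, and $F_1,G_1\in C([-1,1])\cap C^2(-1,1)$ equal $+\infty$ outside $[-1,1]$. Their second derivatives have a positive lower bound, and $F_1'(r),G_1'(r)\to\pm\infty$ as $r\to\pm1$.
\item (S4) holds, and $F_1''\le C_1\exp(C_2|F_1'|^\gamma)$ on $(-1,1)$ for some $C_1,C_2>0$ and $\gamma\in[1,2)$.
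\item The same as (S5), with $G_1$ in place of $F_1$.
\end{enumerate}

\begin{remark}
The connectedness in (A1) is implicit in \cite[(P4)]{KS}, where $|\cdot|_L$ is taken to be a norm on $W\cap\ker P$. It cannot simply be omitted. Take an annulus, $K=L=\infty$, logarithmic potentials, $\phi_0=0$, and $\psi_0$ the indicator function of one boundary circle. The mass on that circle is conserved, which is incompatible with $\psi<1$ a.e. On the other hand, we do not need the condition $\alpha\beta|\Om|+|\Ga|\ne0$ of \cite{KS}, and $\Div\bv=0$ is needed only for strong solutions.
\end{remark}

\subsection{Preliminaries}

\begin{enumerate}[label=\textbf{(P\arabic*)}]
\item By (A1), the kernel of $|\cdot|_L$ in $W$ is $N$. The usual compactness argument gives the Poincar\'e inequality $\norm{z-Pz}_{\cH^1}\le C|z|_L$ for $z\in W$. By (A2), $b(u;z,z)$ is comparable to $|z|_L^2$, uniformly in $u$. The embeddings $H^1(\Om)\subset L^6(\Om)$ and $H^1(\Ga)\subset L^q(\Ga)$, $q<\infty$, give
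\begin{equation}\label{conv}
|c(t;u,\zeta)|\le C\ell(t)\norm u_V|\zeta|_L.
\end{equation}

\item For $\tau>0$ let $F_\tau(r)=\min_s\{F_1(s)+(r-s)^2/(2\tau)\}$ and $f_\tau=F_\tau'$. Define $G_\tau,g_\tau$ likewise. By \cite[Chapter~II]{Br}, $f_\tau$ is nondecreasing and $\tau^{-1}$-Lipschitz, $f_\tau(0)=0$, and
\[
f_\tau(r)\in f_1\big(r-\tau f_\tau(r)\big),\qquad |f_\tau|\le|f_1^\circ|\text{ on }D(f_1),\qquad 0\le F_\tau\nearrow F_1\text{ as }\tau\searrow0.
\]
Moreover, the relation $\xi\in f_1(\phi)$ a.e.\ is preserved under strong $L^2$ convergence of $\phi$ together with weak $L^2$ convergence of $\xi$.

\item Let $\Om$ be of class $C^2$, $2\le p<\infty$ and $\nu,s\ge0$. The following scalar operators are isomorphisms \cite[Section~2.4.2]{Gr}, \cite[Lemma~B.1]{Vi}:
\begin{align*}
(\nu-\Delta,\ \cdot\,|_\Ga)&:W^{2,p}(\Om)\to L^p(\Om)\times W^{2-1/p,p}(\Ga),\\
(\nu-\Delta,\ \dn+s)&:W^{2,p}(\Om)\to L^p(\Om)\times W^{1-1/p,p}(\Ga)&&\text{if }\nu+s>0,\\
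\nu-\Delta_\Ga&:W^{2,p}(\Ga)\to L^p(\Ga)&&\text{if }\nu>0.
\end{align*}

\item A Lipschitz, strongly monotone map from a Hilbert space to its dual is bijective \cite[Theorem~25.B]{Ze}. Bounded subsets of $L^\infty(0,T;V)\cap H^1(0,T;W')$ are relatively compact in $C([0,T];\cL^2)$ \cite[Corollary~4]{Si}.

\item If $X=\Ga$, or if $X=\Om$ and $d=2$, then $\norm\varphi_{L^p(X)}\le C\sqrt p\,\norm\varphi_{H^1(X)}$ for $2\le p<\infty$, with $C$ independent of $p$ (see \cite{Tr}; on $\Ga$ use local charts).
\end{enumerate}

\section{Main results}\label{S:main}

\subsection{Weak solutions}

We call $u_0=(\phi_0,\psi_0)\in V$ \emph{admissible} if
\[
J(u_0)<\infty\qquad\text{and}\qquad Pu_0\in\operatorname{int}D(f_1)\times\operatorname{int}D(g_1).
\]
This condition and the next definition are those of \cite[Definition~3.1]{KS}, written for pairs.

\begin{definition}\label{D:weak}
A weak solution with admissible datum $u_0$ is a triple $(u,z,\Xi)$ with the following properties.
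\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $u\in C([0,T];\cL^2)\cap H^1(0,T;W')\cap L^\infty(0,T;V)$, $z\in L^2(0,T;W)$, $\Xi\in L^2(0,T;\cL^2)$, and $u(0)=u_0$.
\item $\phi\in D(f_1)$ and $\xi\in f_1(\phi)$ a.e.\ in $Q$, and $\psi\in D(g_1)$ and $\xi_\Ga\in g_1(\psi)$ a.e.\ on $\Sigma$.
\item For a.e.\ $t$ and all $\zeta\in W$, $\eta\in V$,
\begin{align}
\ang{\dt u}\zeta+b(u;z,\zeta)&=c(t;u,\zeta),\label{W1}\\
a(u,\eta)+(\Xi,\eta)&=(z-\pi(u),\eta).\label{W2}
\end{align}
\item $Pu(t)=Pu_0$ for all $t\in[0,T]$.
\item For all $t\in[0,T]$,
\begin{equation}\label{EI}
E(u(t))+\int_0^tb(u;z,z)\dd s\le E(u_0)+\int_0^tc(s;u,z)\dd s.
\end{equation}
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem~3.4]{KS}}]\label{T:ex}
Assume \textnormal{(S3)} if $K<\infty$, and let $\Om$ be of class $C^2$ if $K=0$. Then a weak solution exists for every admissible $u_0$.

If $\Om$ is of class $C^2$, every weak solution satisfies $u\in L^2(0,T;\cH^2)$ and, almost everywhere,
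\begin{equation}\label{strong}
\mu=-\Delta\phi+\xi+F_2'(\phi),\quad \theta=-\Delta_\Ga\psi+\xi_\Ga+G_2'(\psi)+\alpha\dn\phi,\quad K\dn\phi=\alpha\psi-\phi,
\end{equation}
where the last equation reads $\dn\phi=0$ if $K=\infty$. If \textnormal{(S4)} holds as well, then $u\in L^2(0,T;\cW^{2,6})$ and $(F'(\phi),G'(\psi))\in L^2(0,T;\cL^6)$.
\end{theorem}

\subsection{Uniqueness and continuous dependence}

For constant mobilities we write $b(z,\zeta)$ for $b(u;z,\zeta)$. If $u\in W'$ annihilates $N$, then (P1) and the Lax--Milgram theorem give a unique $Su\in W\cap\ker P$ with $b(Su,\zeta)=\ang u\zeta$ for all $\zeta\in W$. On such $u$, the norm $\norm u_*=b(Su,Su)^{1/2}$ is equivalent to that of $W'$.

\begin{theorem}[{cf.\ \cite[Theorem~3.6]{KS}}]\label{T:uni}
Let the mobilities be constant. For $i=1,2$, let $(u_i,z_i,\Xi_i)$ be weak solutions with velocities $(\bv_i,\bw_i)$, and let $Pu_1(0)=Pu_2(0)$. Denote by $\ell_2$ and $\tilde\ell$ the function in \textnormal{(A3)} for $(\bv_2,\bw_2)$ and $(\bv_1-\bv_2,\bw_1-\bw_2)$, respectively. Then $\tilde u=u_1-u_2$ satisfies
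\[
\norm{\tilde u(t)}_*^2+\int_0^t|\tilde u|_K^2\dd s\le C\norm{\tilde u(0)}_*^2\,e^{C\int_0^t\ell_2^2}+C\int_0^t\tilde\ell(s)^2\,e^{C\int_s^t\ell_2^2}\dd s
\]
for all $t\in[0,T]$. The constant depends only on $\Om$, $T$, the parameters of the system and a bound $R$ for $\norm{u_1}_{L^\infty(0,T;V)}$. In particular, $u$ is unique. If $f_1$ and $g_1$ are single-valued, so are $z$ and $\Xi$.
\end{theorem}

\begin{remark}\label{R:const}
In \cite[Theorem~3.6]{KS} the constant is stated to be independent of the velocities. If $D(f_1)$ and $D(g_1)$ are bounded, as for logarithmic and obstacle potentials, our constant does not depend on $R$ and we recover this. For unbounded domains $D(f_1)$ or $D(g_1)$, it depends on the size of $(\bv_1,\bw_1)$ through $R$, and we do not claim more.
\end{remark}

\subsection{Strong solutions}

\begin{theorem}[{\cite[Theorem~3.7]{KS}}]\label{T:strong}
Assume \textnormal{(S3)} and \textnormal{(S4)}. Let $\Om$ be of class $C^2$ and let the mobilities be constant. Suppose that $\Div\bv=0$, $\bv\cdot\mathbf n=0$, $\Div_\Ga\bw=0$ and
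\[
\bv\in H^1(0,T;\mathbf L^{6/5}(\Om))\cap L^\infty(0,T;\mathbf L^2(\Om)),\quad
\bw\in H^1(0,T;\mathbf L^{1+\omega}(\Ga))\cap L^\infty(0,T;\mathbf L^2(\Ga)).
\]
Let $u_0$ be admissible, and suppose that there is $z_0\in W$ with
\begin{equation}\label{comp}
(z_0,\eta)=a(u_0,\eta)+\intO F'(\phi_0)\eta_\Om+\intG G'(\psi_0)\eta_\Ga\qquad\text{for all }\eta\in V.
\end{equation}
Then the weak solution satisfies \eqref{CH} almost everywhere, and
\begin{gather*}
\dt u\in L^\infty(0,T;W')\cap L^2(0,T;\cH^1),\qquad u\in L^\infty(0,T;\cW^{2,6})\cap\big(C(\overline Q)\times C(\overline\Sigma)\big),\\
z\in L^\infty(0,T;\cH^1)\cap L^2(0,T;\cH^2),\qquad (F'(\phi),G'(\psi))\in L^2(0,T;\cL^\infty)\cap L^\infty(0,T;\cL^6).
\end{gather*}
\end{theorem}

\subsection{Separation properties}

\begin{theorem}[{\cite[Section~3.4]{KS}}]\label{T:sep}
Under the hypotheses of Theorem~\ref{T:strong}, the following holds.
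\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\norm{u(t)}_\infty<1$ for a.e.\ $t\in[0,T]$.
\item If \textnormal{(S6)} holds, then $\max_{\overline\Sigma}|\psi|<1$.
\item If $d=2$ and \textnormal{(S5)} holds, then $\max_{\overline Q}|\phi|<1$.
\end{enumerate}
\end{theorem}

\section{Existence of weak solutions}\label{S:ex}

In this section, the hypotheses of the first sentence of Theorem~\ref{T:ex} are assumed.

\subsection{Two stationary estimates}

Let $f,g:\R\to[-\infty,\infty]$ be nondecreasing with $f(0)=g(0)=0$, and suppose that their truncations at every finite level are Lipschitz. We call $(f,g)$ a \emph{$\kappa$-pair} if, in addition, either $K=\infty$ or
\begin{equation}\label{dom}
|f(\alpha r)|\le\kappa\,(1+|g(r)|)\qquad\text{for all }r\in\R.
\end{equation}
Under (S4), $(F_1',G_1')$ is such a pair once it is extended by $\pm\infty$ outside $(-1,1)$. The pairs $(f_\tau,g_\tau)$ are $\kappa$-pairs with $\kappa$ independent of $\tau$ (cf.\ \cite{CC,CF}). Indeed, if $K<\infty$ and $s=r-\tau g_\tau(r)$, then $g_\tau(r)\in g_1(s)$, so (P2) and (S3) give
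\[
|f_\tau(\alpha r)|\le|f_1^\circ(\alpha s)|+|\alpha|\,|r-s|/\tau\le(\kappa_1+|\alpha|)\,|g_\tau(r)|+\kappa_2 .
\]

\begin{proposition}\label{P:pot}
Let $(f,g)$ be a $\kappa$-pair. Suppose that $u\in V$, $h\in\cL^2$, $\Xi=(f(\phi),g(\psi))\in\cL^2$ and
\begin{equation}\label{ell}
a(u,\eta)+(\Xi,\eta)=(h,\eta)\qquad\text{for all }\eta\in V.
\end{equation}
There is a constant $C=C(\Om,K,\alpha,\kappa)$ such that, for all $p\in[2,\infty]$,
\begin{align}
\norm{f(\phi)}_{L^p(\Om)}&\le C(1+\norm h_p),\label{pot:f}\\
\norm{g(\psi)}_{L^2(\Ga)}&\le C(1+\norm h_2),\label{pot:g2}\\
\norm{g(\psi)}_{L^p(\Ga)}&\le\norm{h_\Ga}_{L^p(\Ga)}+C(1+\norm h_6)\qquad\text{if $\Om$ is of class $C^2$.}\label{pot:gp}
\end{align}
\end{proposition}

\begin{proof}
Since $C$ does not depend on $p$, it suffices to treat $p<\infty$. Put $\rho_k(s)=\operatorname{sign}(s)\min\{|s|,k\}^{p-1}$. Then $\rho_k\circ f$ and $\rho_k\circ g$ are nondecreasing, bounded and Lipschitz, and they vanish at $0$. For integrable $X,Y\ge0$ on a finite measure space, we have
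\begin{equation}\label{trunc}
\int(X-Y)\rho_k(X)\le0\ \text{ for all }k>0\quad\Longrightarrow\quad\norm X_{L^p}\le\norm Y_{L^p}.
\end{equation}
To see this, note that $X_k=\min\{X,k\}$ satisfies $\int X_k^p\le\norm Y_{L^p}\norm{X_k}_{L^p}^{p-1}$, and let $k\to\infty$.

If $\alpha=0$ or $K=\infty$, the pairs $\eta=(\rho_k(f(\phi)),0)$ and $\eta=(0,\rho_k(g(\psi)))$ belong to $V$ and satisfy $a(u,\eta)\ge0$. Hence \eqref{ell} and \eqref{trunc} bound each component of $\Xi$ by the corresponding component of $h$, and we are done.

Now let $\alpha\ne0$ and $K<\infty$. For any $u\in V$ and any nondecreasing Lipschitz function $\rho$,
\begin{equation}\label{markov}
\eta=\big(\rho(\phi),\,\alpha^{-1}\rho(\alpha\psi)\big)\quad\text{belongs to $V$ and satisfies}\quad a(u,\eta)\ge0.
\end{equation}
Indeed, $\phi=\alpha\psi$ on $\Ga$ implies $\eta_\Om=\alpha\eta_\Ga$ on $\Ga$, and by the chain rule
\[
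a(u,\eta)=\intO\rho'(\phi)|\nabla\phi|^2+\intG\rho'(\alpha\psi)|\nabla_\Ga\psi|^2+\sigma(K)\intG(\alpha\psi-\phi)\big(\rho(\alpha\psi)-\rho(\phi)\big).
\]

\step1 \emph{The bulk term.} Test \eqref{ell} with the pair \eqref{markov} for $\rho=\rho_k\circ f$. Since $g(\psi)\,\alpha^{-1}\rho(\alpha\psi)\ge0$, we obtain
\[
\intO\big(|f(\phi)|-|h_\Om|\big)\rho_k(|f(\phi)|)+\frac1{|\alpha|}\intG\big(|g(\psi)|-|h_\Ga|\big)\rho_k(|f(\alpha\psi)|)\le0.
\]
By \eqref{dom}, $|g(\psi)|\ge\kappa^{-1}|f(\alpha\psi)|-1$. So \eqref{trunc} applies to
\[
X=\big(|f(\phi)|,|f(\alpha\psi)|\big),\qquad Y=\big(|h_\Om|,\kappa(1+|h_\Ga|)\big)
\]
on the disjoint union of $\Om$ and $\Ga$, with the surface measure weighted by $(\kappa|\alpha|)^{-1}$. This gives \eqref{pot:f}. The constant is independent of $p$, because $r^{1/p}\le\max\{1,r\}$ for $r>0$.

\step2 \emph{The surface term.} Put $q=h_\Om-f(\phi)$, and let $\chi\in H^1(\Om)$ solve the linear problem
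\[
-\Delta\chi=q\ \text{ in }\Om,\qquad K\dn\chi+\chi=0\ \text{ on }\Ga.
\]
Then
\begin{equation}\label{lift}
\norm{\dn\chi}_{L^2(\Ga)}\le C\norm q_{L^2(\Om)}.
\end{equation}
For $K>0$ this follows from $\dn\chi=-\chi/K$ and the energy estimate, and for $K=0$ from (P3). If $\Om$ is of class $C^2$, then (P3) and $W^{2,6}(\Om)\subset C^1(\overline\Om)$ also give $\norm{\dn\chi}_{L^\infty(\Ga)}\le C\norm q_{L^6(\Om)}$.

We have $(\chi,0)\in V$. For both $K=0$ and $K>0$, Green's formula yields
\[
a((\chi,0),\eta)=\intO q\,\eta_\Om+\alpha\intG\dn\chi\,\eta_\Ga\qquad\text{for all }\eta\in V.
\]
When we subtract this from \eqref{ell}, the bulk sources cancel. Thus $u^*=(\phi-\chi,\psi)\in V$ satisfies
\[
a(u^*,\eta)+\intG g(\psi)\,\eta_\Ga=\intG(h_\Ga-\alpha\dn\chi)\,\eta_\Ga\qquad\text{for all }\eta\in V.
\]
Apply \eqref{markov} to $u^*$ with the nondecreasing function $\rho(r)=\alpha\rho_k(g(r/\alpha))$. The resulting test function has $\eta_\Ga=\rho_k(g(\psi))$, so \eqref{trunc} gives
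\[
\norm{g(\psi)}_{L^p(\Ga)}\le\norm{h_\Ga-\alpha\dn\chi}_{L^p(\Ga)}.
\]
Now \eqref{pot:g2} and \eqref{pot:gp} follow from the bounds on $\dn\chi$ and from \eqref{pot:f} with $p=2$ and $p=6$.
\end{proof}

The second estimate controls the component of $h$ in $N$, which the dissipation does not see.

\begin{lemma}\label{L:mean}
Let $u_0$ be admissible. There are $\delta,C>0$ with the following property. If $u\in V$ and $h\in\cL^2$ satisfy
\begin{equation}\label{VI}
\norm{Pu-Pu_0}_2\le\delta\qquad\text{and}\qquad(h,\eta-u)\le J(\eta)\quad\text{for all }\eta\in V,
\end{equation}
then $\norm{Ph}_2\le C(1+\norm u_2)(1+\norm{h-Ph}_2)$.
\end{lemma}

\begin{proof}
Choose $\delta$ so that the compact ball $B=\{e\in N:\norm{e-Pu_0}_2\le3\delta\}$ lies in $D(f_1)\times D(g_1)$. We claim that for every $e\in B$ there is $\eta^e\in V$ with
\[
\norm{\eta^e-e}_2\le\delta\qquad\text{and}\qquad J(\eta^e)\le C,
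\]
where $C$ does not depend on $e$. If $K>0$, take $\eta^e=e$. If $K=0$, take
\[
\eta^e=\big((1-\vartheta)e_\Om+\vartheta\alpha e_\Ga,\ e_\Ga\big),\qquad\vartheta=\big(1-\operatorname{dist}(\cdot,\Ga)/r\big)^+,
\]
with one $r>0$ so small that $\norm{\eta^e-e}_2\le\delta$ on $B$. The numbers $e_\Om$ and, for $K=0$, $\alpha e_\Ga$ range over compact subintervals of $D(f_1)$, by (S3). Likewise, $e_\Ga$ ranges over a compact subinterval of $D(g_1)$. The bound on $J(\eta^e)$ therefore follows from convexity.

If $Ph\ne0$, choose $e=Pu_0+3\delta\,Ph/\norm{Ph}_2$. Then
\[
(Ph,\eta^e-u)=(Ph,e-Pu_0)+(Ph,\eta^e-e)+(Ph,Pu_0-Pu)\ge\delta\norm{Ph}_2.
\]
By \eqref{VI}, the left-hand side is at most $J(\eta^e)+\norm{h-Ph}_2\norm{\eta^e-u}_2$.
\end{proof}

\subsection{Construction of a weak solution}

\begin{proof}[Proof of Theorem~\ref{T:ex}]
Let $\tau>0$ be small with $T/\tau$ an integer, and put $t_n=n\tau$ and $I_n=(t_{n-1},t_n]$. Let $J_\tau,E_\tau$ be the functionals $J,E$ with $F_\tau,G_\tau$ in place of $F_1,G_1$. Constants do not depend on $\tau$ or $n$.

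\step1 \emph{The scheme.} Set $u^0=u_0$. Given $u^{n-1}\in V$, we seek $(u^n,z^n)\in V\times W$ such that
\begin{align}
(u^n-u^{n-1},\zeta)+\tau b(u^{n-1};z^n,\zeta)+\tau^2(z^n,\zeta)&=\int_{I_n}c(t;u^{n-1},\zeta)\dd t,\label{D1}\\
a(u^n,\eta)+(\Xi^n,\eta)&=(h^n,\eta)\label{D2}
\end{align}
for all $\zeta\in W$ and $\eta\in V$, where
\[
\Xi^n=\big(f_\tau(\phi^n),g_\tau(\psi^n)\big),\qquad h^n=z^n-\pi(u^{n-1})-\lambda(u^n-u^{n-1}).
\]
Adding the two equations, we see that they prescribe the value at $(u^n,z^n)$ of the Lipschitz operator $\mathcal A:V\times W\to(V\times W)'$ given by
\begin{align*}
\ang{\mathcal A(u,z)}{(\eta,\zeta)}={}&a(u,\eta)+\lambda(u,\eta)+\intO f_\tau(\phi)\eta_\Om+\intG g_\tau(\psi)\eta_\Ga\\
&+\tau b(u^{n-1};z,\zeta)+\tau^2(z,\zeta)+(u,\zeta)-(z,\eta).
\end{align*}
The last two terms form a skew-symmetric bilinear form, and $f_\tau,g_\tau$ are nondecreasing. Hence $\mathcal A$ is strongly monotone, and (P4) provides $(u^n,z^n)$.

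\step2 \emph{Energy estimate.} Take $\zeta=z^n$ and $\eta=u^n-u^{n-1}$. We use the convexity of $J_\tau$ and the inequality $F_2(r)-F_2(s)\le F_2'(s)(r-s)+\lambda(r-s)^2$, and the same for $G_2$. This gives
\begin{equation}\label{DE}
E_\tau(u^n)+\tau b(u^{n-1};z^n,z^n)+\tau^2\norm{z^n}_2^2\le E_\tau(u^{n-1})+\int_{I_n}c(t;u^{n-1},z^n)\dd t.
\end{equation}
Put $M=\lambda+1$. By (S1), $F_1(s)\ge2Ms^2-C$, and so $F_\tau(r)\ge Mr^2-C$ for $\tau\le1/(4M)$. By (S2), $F_2(r)\ge-\lambda r^2-C$. The same holds for $G_\tau$ and $G_2$. Thus, for a suitable $C_0$,
\[
e_n:=E_\tau(u^n)+C_0\ge\tfrac12\norm{u^n}_V^2,\qquad e_0\le E(u_0)+C_0.
\]
With \eqref{conv} and Young's inequality, \eqref{DE} becomes
\[
e_n+\tfrac\tau2b(u^{n-1};z^n,z^n)+\tau^2\norm{z^n}_2^2\le\Big(1+C\int_{I_n}\ell^2\dd t\Big)e_{n-1}.
\]
Iteration gives $e_n\le e_0\exp(C\int_0^T\ell^2)$, and summation then gives
\begin{equation}\label{B1}
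\max_n\norm{u^n}_V^2+\sum_n\tau|z^n|_L^2+\sum_n\tau^2\norm{z^n}_2^2\le C.
\end{equation}

\step3 \emph{Chemical potentials and singular terms.} Testing \eqref{D1} with $\zeta\in N$ shows that $Pu^n-Pu^{n-1}=-\tau^2Pz^n$. By \eqref{B1} and the Cauchy--Schwarz inequality,
\[
\norm{Pu^n-Pu_0}_2\le\sum_j\tau^2\norm{z^j}_2\le C\sqrt\tau,
\]
which is at most $\delta$ for small $\tau$. By \eqref{D2} and convexity,
\[
(h^n,\eta-u^n)\le J_\tau(\eta)-J_\tau(u^n)\le J(\eta)\qquad\text{for all }\eta\in V.
\]
So Lemma~\ref{L:mean} applies. Since $\norm{h^n-z^n}_2\le C$, it yields $\norm{h^n}_2\le C(1+|z^n|_L)$ together with (P1). Using (P1) again, and Proposition~\ref{P:pot} with $p=2$, we obtain
\[
\norm{z^n}_{\cH^1}+\norm{\Xi^n}_2\le C(1+|z^n|_L).
\]
Moreover, \eqref{D1} gives $\norm{u^n-u^{n-1}}_{W'}\le C\tau\norm{z^n}_{\cH^1}+C\int_{I_n}\ell\dd t$. Altogether,
\begin{equation}\label{B2}
\sum_n\tau\Big(\norm{z^n}_{\cH^1}^2+\norm{\Xi^n}_2^2+\Big\|\frac{u^n-u^{n-1}}\tau\Big\|_{W'}^2\Big)\le C.
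\end{equation}

\step4 \emph{The limit $\tau\to0$.} On $I_n$ define $(u_\tau,z_\tau,\Xi_\tau)=(u^n,z^n,\Xi^n)$ and $u_\tau^-=u^{n-1}$. Let $\hat u_\tau$ be the piecewise affine interpolant of the $u^n$. By \eqref{B1}, \eqref{B2} and (P4), along a subsequence,
\begin{gather*}
\hat u_\tau\to u\ \text{ in }C([0,T];\cL^2)\ \text{ and weakly-$*$ in }L^\infty(0,T;V)\cap H^1(0,T;W'),\\
z_\tau\rightharpoonup z\ \text{ in }L^2(0,T;W),\qquad\Xi_\tau\rightharpoonup\Xi\ \text{ in }L^2(0,T;\cL^2).
\end{gather*}
The values $u_\tau(t)$ and $u_\tau^-(t)$ are values of $\hat u_\tau$ at times within $\tau$ of $t$. Hence they converge to $u(t)$ in $\cL^2$, uniformly in $t$, and weakly in $V$. We may also assume that $u_\tau^-\to u$ a.e. Property (i) of Definition~\ref{D:weak} is now clear, and \eqref{D2} passes to the limit \eqref{W2}. Since $\xi_\tau\in f_1(\phi_\tau-\tau\xi_\tau)$ and $\phi_\tau-\tau\xi_\tau\to\phi$ in $L^2(Q)$, (P2) gives $\xi\in f_1(\phi)$. The same argument on $\Sigma$ completes (ii).

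The mobilities converge boundedly and a.e. Therefore
\begin{equation}\label{mob}
m_\Om(\phi^-_\tau)^{s}\,\nabla\mu_\tau\rightharpoonup m_\Om(\phi)^{s}\,\nabla\mu\quad\text{in }\mathbf L^2(Q),\qquad s\in\{\tfrac12,1\}.
\end{equation}
Also $\phi_\tau^-\bv\to\phi\bv$ strongly in $\mathbf L^2(Q)$, because for every $k>0$
\[
\norm{(\phi_\tau^--\phi)\bv}_{\mathbf L^2(Q)}\le k\norm{\phi_\tau^--\phi}_{L^2(Q)}+C\norm{\bv\mathbf 1_{\{|\bv|>k\}}}_{L^2(0,T;\mathbf L^3(\Om))}.
\]
The corresponding statements hold on $\Sigma$. Fix $t\in(0,T]$ and let $t_\tau$ be the right endpoint of the interval $I_n$ containing $t$. Summing \eqref{D1} up to $t_\tau$ and letting $\tau\to0$ gives
\[
(u(t)-u_0,\zeta)+\int_0^tb(u;z,\zeta)\dd s=\int_0^tc(s;u,\zeta)\dd s\qquad\text{for all }\zeta\in W.
\]
This proves \eqref{W1} and, with $\zeta\in N$, property (iv).

\step5 \emph{Energy inequality.} For $\tau\le\varepsilon$ we have $E_\varepsilon\le E_\tau\le E$. Summing \eqref{DE} thus yields
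\[
E_\varepsilon(u_\tau(t))+\int_0^tb(u_\tau^-;z_\tau,z_\tau)\dd s\le E(u_0)+\int_0^{t_\tau}c(s;u_\tau^-,z_\tau)\dd s.
\]
By Step~4 the right-hand side converges as $\tau\to0$. On the left we use weak lower semicontinuity and \eqref{mob} with $s=\frac12$. Letting $\varepsilon\to0$ afterwards, we obtain \eqref{EI} by monotone convergence. Hence $(u,z,\Xi)$ is a weak solution.

\step6 \emph{Regularity.} Let $\Om$ be of class $C^2$ and let $(u,z,\Xi)$ be any weak solution. Put $h=z-\pi(u)\in L^2(0,T;\cL^6)$. By \eqref{W2}, $a(u,\eta)=(h-\Xi,\eta)$ on $V$. Proposition~\ref{P:lin} with $p=2$ gives $u\in L^2(0,T;\cH^2)$ and \eqref{strong}. Under (S4) we have $\Xi=(F_1'(\phi),G_1'(\psi))$, and \eqref{pot:f} and \eqref{pot:gp} give $\norm\Xi_6\le C(1+\norm h_6)$. Hence $\Xi\in L^2(0,T;\cL^6)$, and Proposition~\ref{P:lin} with $p=6$ finishes the proof.
\end{proof}

\begin{remark}
In Steps~1--5, the $C^2$ assumption for $K=0$ enters only through \eqref{lift}. By a theorem of Ne\v cas \cite[Theorem~4.24]{Mc}, every $\chi\in H_0^1(\Om)$ with $\Delta\chi\in L^2(\Om)$ satisfies $\norm{\dn\chi}_{L^2(\Ga)}\le C\norm{\Delta\chi}_{L^2(\Om)}$ on any bounded Lipschitz domain. So weak solutions exist on Lipschitz domains for $K=0$ as well.
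\end{remark}

\section{Continuous dependence and uniqueness}\label{S:uni}

From now on the mobilities are constant. Let $\tilde u,\tilde z$ be the differences of the phase-fields and of the chemical potentials of two weak solutions with $P\tilde u=0$. By \eqref{W1}, \eqref{W2} and the monotonicity of $f_1$ and $g_1$,
\begin{equation}\label{diff}
\ang{\dt\tilde u}\zeta+b(\tilde z,\zeta)=\ang r\zeta\quad\text{for all }\zeta\in W,\qquad(\tilde z,\tilde u)\ge|\tilde u|_K^2-\lambda\norm{\tilde u}_2^2,
\end{equation}
where $r$ is the difference of the convective terms. Choose $\zeta=S\tilde u$ and note that $b(\tilde z,S\tilde u)=(\tilde z,\tilde u)$. Ehrling's inequality
\begin{equation}\label{ehr}
\norm{\tilde u}_2^2\le\varepsilon\norm{\tilde u}_V^2+C_\varepsilon\norm{\tilde u}_*^2
\end{equation}
then shows that \eqref{diff} implies
\begin{equation}\label{stab}
\ddt\norm{\tilde u}_*^2+\norm{\tilde u}_V^2\le C\norm{\tilde u}_*^2+2\ang r{S\tilde u}.
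\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:uni}]
Let $c_i$ be the convective form for $(\bv_i,\bw_i)$. Then $\ang r\zeta=c_2(t;\tilde u,\zeta)+(c_1-c_2)(t;u_1,\zeta)$, so \eqref{conv} gives
\[
|\ang r{S\tilde u}|\le C\big(\ell_2\norm{\tilde u}_V+R\,\tilde\ell\,\big)\norm{\tilde u}_*.
\]
If $D(f_1)$ and $D(g_1)$ are bounded, we may replace $R$ by a bound for these sets. By \eqref{stab} and Young's inequality,
\[
\ddt\norm{\tilde u}_*^2+\tfrac12\norm{\tilde u}_V^2\le C(1+\ell_2^2)\norm{\tilde u}_*^2+C\tilde\ell^{\,2},
\]
and Gronwall's lemma gives the estimate. If $f_1,g_1$ are single-valued, then $u$ determines $\Xi$, and \eqref{W2} determines $z$ because $V$ is dense in $\cL^2$.
\end{proof}

\section{Higher regularity and existence of strong solutions}\label{S:strong}

\begin{proof}[Proof of Theorem~\ref{T:strong}]
By Theorem~\ref{T:ex}, $u\in L^2(0,T;\cW^{2,6})\subset L^2(0,T;\cW^{1,\infty})$. Since $\norm{u(t)}_\infty\le1$ and the velocities are bounded in $\mathbf L^2$, we have $|c(t;u,\zeta)|\le C|\zeta|_L$.

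\step1 \emph{The initial time.} By \eqref{comp}, the functions $\tilde u=u-u_0$ and $\tilde z=z-z_0$ satisfy \eqref{diff} with $\ang r\zeta=c(t;u,\zeta)-b(z_0,\zeta)$. The function $y=\norm{\tilde u}_*^2$ is bounded and $y(0)=0$. So \eqref{stab} gives $y'\le C\sqrt y$, and hence
\begin{equation}\label{init}
\norm{u(s)-u_0}_*\le Cs\qquad\text{for }s\in[0,T].
\end{equation}

\step2 \emph{The time derivative.} For $0<s<T$, we now let a tilde denote the increment between the times $t$ and $t+s$, where $0<t<T-s$. As the velocities are divergence-free and tangential to $\Ga$, \eqref{diff} holds with
\[
\ang r\zeta=c(t+s;\tilde u,\zeta)-\intO\zeta_\Om\,\tilde\bv\cdot\nabla\phi(t)-\intG\zeta_\Ga\,\tilde\bw\cdot\nabla_\Ga\psi(t).
\]
Proposition~\ref{P:lin} gives $\norm{S\tilde u}_{\cH^2}\le C\norm{\tilde u}_2$. With \eqref{ehr}, it follows that
\begin{equation}\label{cS}
|c(t+s;\tilde u,S\tilde u)|\le C\norm{\tilde u}_6\norm{S\tilde u}_{\cW^{1,3}}\le C\norm{\tilde u}_V\norm{\tilde u}_2\le\tfrac14\norm{\tilde u}_V^2+C\norm{\tilde u}_*^2.
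\end{equation}
For $\zeta=S\tilde u$, the other two terms are bounded by $CD\norm u_{\cW^{1,\infty}}\norm{\tilde u}_*$, where
\[
D=\norm{\tilde\bv}_{\mathbf L^{6/5}(\Om)}+\norm{\tilde\bw}_{\mathbf L^{1+\omega}(\Ga)},\qquad\int_0^{T-s}D^2\dd t\le Cs^2.
\]
Thus \eqref{stab} yields
\[
\ddt\norm{\tilde u}_*^2+\tfrac12\norm{\tilde u}_V^2\le C\big(1+\norm u_{\cW^{1,\infty}}^2\big)\norm{\tilde u}_*^2+D^2.
\]
By Gronwall's lemma and \eqref{init}, $\sup_t\norm{\tilde u}_*^2+\int_0^{T-s}\norm{\tilde u}_V^2\dd t\le Cs^2$. Therefore $\dt u\in L^\infty(0,T;W')\cap L^2(0,T;V)$.

\step3 \emph{Spatial regularity.} Testing \eqref{W1} with $z-Pz$ gives $|z|_L\le C$ for a.e.\ $t$. By \eqref{W2} and convexity, $h=z-\pi(u)$ satisfies \eqref{VI}. Lemma~\ref{L:mean} and (P1) then show that $z\in L^\infty(0,T;\cH^1)$.

As in Step~6 of the proof of Theorem~\ref{T:ex}, we obtain $\Xi\in L^\infty(0,T;\cL^6)$ and $u\in L^\infty(0,T;\cW^{2,6})$. Since $u\in C([0,T];\cL^2)$ and $\cW^{2,6}$ embeds compactly into $C(\overline\Om)\times C(\Ga)$, the phase-fields are continuous on $\overline Q$ and $\overline\Sigma$.

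Equation \eqref{W1} now reads $b(z,\zeta)=(q,\zeta)$ with
\[
q=-\dt u-(\bv\cdot\nabla\phi,\ \bw\cdot\nabla_\Ga\psi)\in L^2(0,T;\cL^2).
\]
Proposition~\ref{P:lin} gives $z\in L^2(0,T;\cH^2)$ and the remaining equations of \eqref{CH}. Finally, \eqref{pot:f} and \eqref{pot:gp} with $p=\infty$ give
\begin{equation}\label{Linf}
\norm{\Xi(t)}_\infty\le C(1+\norm{h(t)}_\infty)\le C(1+\norm{z(t)}_{\cH^2}),
\end{equation}
and the right-hand side belongs to $L^2(0,T)$.
\end{proof}

\begin{remark}
Condition (A3) is part of the notion of weak solution in \cite{KS}, but $\bw\in L^2(0,T;\mathbf L^{2+\omega}(\Ga))$ is not repeated among the hypotheses of \cite[Theorem~3.7]{KS}. Theorems~\ref{T:strong} and~\ref{T:sep} hold without the integrability in (A3). Their proofs do not use it, and uniqueness follows from \eqref{stab} and the estimate \eqref{cS}. For existence, truncate $u^{n-1}$ to $[-1,1]$ on the right-hand side of \eqref{D1}. That term is then bounded by $C\tau|\zeta|_L$, and it passes to the limit by dominated convergence, since the limit satisfies $\norm{u(t)}_\infty\le1$.
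\end{remark}

\section{Separation properties}\label{S:sep}

\begin{proof}[Proof of Theorem~\ref{T:sep}]
Part (a) follows from \eqref{Linf} and (S4).

For (b), let $(X,\varphi,f)=(\Ga,\psi(t),G_1')$, and for (c), let $(X,\varphi,f)=(\overline\Om,\phi(t),F_1')$. We use \eqref{pot:gp} in the first case and \eqref{pot:f} in the second. Together with (P5) and Theorem~\ref{T:strong}, they give a constant $\Lambda$ such that, for a.e.\ $t$,
\[
\varphi\text{ is $\Lambda$-Lipschitz on }X,\qquad\norm{f(\varphi)}_{L^p(X)}\le\Lambda\sqrt p\quad\text{for all }p\in[2,\infty).
\]
Since $X$ has dimension at most two, every ball in $X$ of radius $r\le1$ has measure at least $c_0r^2$, with $c_0>0$.

Suppose that $\varphi(x_0)\ge f^{-1}(y)$ for some $x_0\in X$ and $y\ge2$. By (S6) or (S5), respectively,
\[
f^{-1}(y)-f^{-1}(y-1)=\int_{y-1}^y\frac{\mathrm ds}{f'(f^{-1}(s))}\ge C_1^{-1}e^{-C_2y^\gamma}.
\]
Hence $f(\varphi)\ge y-1$ on the ball around $x_0$ of radius $\min\{1,(\Lambda C_1)^{-1}\}\,e^{-C_2y^\gamma}$. This ball has measure at least $c_1e^{-2C_2y^\gamma}$ for some $c_1\in(0,1]$. The choice $p=y^\gamma$ gives
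\[
c_1e^{-2C_2}(y-1)\le\Lambda y^{\gamma/2}.
\]
As $\gamma<2$, this fails for some $y=y_*$ that does not depend on $t$. Thus $\varphi<f^{-1}(y_*)<1$ on $X$, and the lower bound is proved in the same way. By continuity, the corresponding non-strict bounds hold for all $t\in[0,T]$.
\end{proof}

\appendix
\section{Appendix: \texorpdfstring{$L^p$}{Lp} regularity for the linear bulk-surface problem}

The following statement corresponds to \cite[Proposition~A.1]{KS} and, for $p=2$, to \cite[Theorem~3.3]{KL}. The Fredholm alternative proves it for all coupling parameters at once.

\begin{proposition}\label{P:lin}
Let $\Om$ be of class $C^2$, let the mobilities be constant, and let $2\le p\le6$. If $q\in\cL^p$ and $z\in W$ satisfy $b(z,\zeta)=(q,\zeta)$ for all $\zeta\in W$, then
\[
\norm z_{\cW^{2,p}}\le C(\norm q_p+\norm z_{\cH^1}),
\]
and, almost everywhere,
\[
-m_\Om\Delta\mu=q_\Om,\qquad-m_\Ga\Delta_\Ga\theta+\beta m_\Om\dn\mu=q_\Ga,\qquad Lm_\Om\dn\mu=\beta\theta-\mu,
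\]
with the usual convention for $L=\infty$. The same holds for the form $a$ on $V$, with unit mobilities and $(K,\alpha)$ in place of $(L,\beta)$.
\end{proposition}

\begin{proof}
Let $Z\subset W$ be the closed subspace of $\cW^{2,p}$ defined by the last of the three equations. Define $T_0,T_1:Z\to\cL^p$ by
\[
T_0(\mu,\theta)=(\mu-m_\Om\Delta\mu,\ \theta-m_\Ga\Delta_\Ga\theta),\qquad T_1(\mu,\theta)=(0,\ \beta m_\Om\dn\mu).
\]
By (P3), $T_0$ is an isomorphism: we solve first for $\theta$ and then for $\mu$. The operator $T_1$ is compact, since the trace $W^{1,p}(\Om)\to L^p(\Ga)$ is compact. Green's formula gives
\[
\big((T_0+T_1)z^*,\zeta\big)=(z^*,\zeta)+b(z^*,\zeta)\qquad\text{for all }z^*\in Z,\ \zeta\in W.
\]
So $T_0+T_1$ is injective, and hence an isomorphism. As $\cH^1\subset\cL^p$, we may define $z^*=(T_0+T_1)^{-1}(q+z)$. Then $(z^*-z,\zeta)+b(z^*-z,\zeta)=0$ for all $\zeta\in W$, so $z=z^*$. All assertions follow.
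\end{proof}

\end{document}
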